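\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ndc}{N_{\mathrm{DC}}}
\newcommand{\ldc}{\Lambda_{\mathrm{DC}}}
\newcommand{\adc}{\alpha_{\mathrm{DC}}}
\newcommand{\mb}{m_{\mathrm{DCb}}}
\newcommand{\udb}{\mathrm{U}(1)_{\mathrm{DB}}}
\newcommand{\hub}{\mathrm{H}}
\newcommand{\edm}{\eta_{\mathrm{DM}}}
\newcommand{\ebl}{\eta_{B-L}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hc}{\mathrm{h.c.}}
\numberwithin{equation}{section}

\title{Asymmetric accidental composite dark matter\\ from a single scalar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known asymmetric completions of Accidental Composite Dark Matter (ACDM) need two new
scalars, a new source of CP violation and a mass $M_\phi\gtrsim10^{10}$~GeV, and they leave the
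dark and visible asymmetries unrelated. We show that, if $B-L$ is generated first, one scalar
with real couplings is enough in each of the thirteen golden class models, and that its mass
can be as low as $10^6$~GeV. The dark asymmetry is then proportional to the baryon asymmetry,
and we compute the ratio analytically. When the hypercharges of the dark quarks come in
opposite pairs, this ratio vanishes in chemical equilibrium at leading order and is generated
by the Higgs Yukawa couplings $h,\tilde h$ of the dark quarks. The hierarchy
$\edm/\eta_b\sim10^{-4}$ required by a heavy dark baryon is thus a loop factor, insensitive to
the mass and couplings of the scalar. In the simplest model the observed abundance implies
$\mb\simeq2.4\TeV/|h^2-\tilde h^2|$, which lies in the range $10\div75$~TeV for couplings of a
few tenths.
\end{abstract}

\section{Introduction}

The energy densities of Dark Matter (DM) and of baryons differ only by a factor
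$\Omega_{\rm DM}/\Omega_b\simeq5.36$ \cite{Planck}. Asymmetric DM models trace both to a
particle--antiparticle asymmetry (see \cite{reviews} for reviews). If the two sectors were once
in chemical equilibrium, their number densities are normally comparable and the DM weighs a few
GeV \cite{KLZ}. A heavier candidate needs a suppression, which is usually supplied by a Boltzmann
factor \cite{Xo} or by a hierarchy of couplings \cite{FRV}.

This issue is unavoidable in Accidental Composite Dark Matter (ACDM) \cite{ACDM}. There the DM
is a baryon of a new confining force, with constituents charged under the Standard Model (SM).
Its mass is of tens of TeV, so its asymmetry must be about $10^{-4}$ of the visible one.
Bottaro, Costa and Popov \cite{BCP} built asymmetric completions of all the \emph{golden class}
ACDM models, based on the CP-violating decay of a heavy dark-colored scalar. Their mechanism
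needs two flavors of scalars and $M_\phi\gtrsim10^{10}$~GeV, and they argued that it fails with
one flavor. The baryon asymmetry has to be produced separately. They left open the problem of
relating the two asymmetries without putting the hierarchy into the couplings. ACDM has since
been extended in other directions \cite{later}, but to our knowledge these requirements have not
been relaxed.

Here we use the fact that a plasma which carries $B-L$ also carries a Higgs chemical potential.
In such a plasma, the reactions that wash out the asymmetry in \cite{BCP} drive the dark baryon
number to a value different from zero. We obtain three results.
\begin{enumerate}
\item One scalar multiplet with real couplings gives the observed abundance in every golden
class model (Table~\ref{tab:models}). No renormalizable completion with the same gauge group
has fewer new fields.
\item The scalar can be as light as $10^6$~GeV, four orders of magnitude below the bound
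of \cite{BCP}.
\item In two of the models the equilibrium dark asymmetry is a loop effect. The DM mass is then
fixed by couplings of the original ACDM theory, equation~\eqref{eq:mass}, and comes out in the
right range with no small parameter. This solves the problem left open in \cite{BCP}.
\end{enumerate}

Several ingredients come from earlier work. The Higgs asymmetry was used as a portal by Servant
and Tulin \cite{ST} and in \cite{BKN}. The closest model is that of Escudero, Hambye and Hati
\cite{EHH}, where a coupling of order $10^{-6}$ slowly transfers it to an elementary scalar
stabilized by an imposed $\mathbb Z_4$. Sections~\ref{sec:slow}, \ref{sec:colored}
and~\ref{sec:other} adapt this idea of slow transfer to ACDM. The use of washout reactions as a
source is known as wash-in \cite{washin}. Section~\ref{sec:V} relies on the splitting of
particle and antiparticle energies in an asymmetric medium, as in \cite{DH}. Finally, it has long
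been known that lepton Yukawa corrections leave a small baryon number when $B-L=0$ \cite{KRS}.
We are not aware of an earlier use of such corrections to explain the small asymmetry of
heavy DM.

Section~\ref{sec:review} recalls the ACDM models, and Section~\ref{sec:making} sets up the
mechanism. Section~\ref{sec:bench} works out a benchmark. Section~\ref{sec:building} covers the
rest of the golden class and discusses stability and oscillations. Section~\ref{sec:other}
gives variants without oscillations, and Section~\ref{sec:concl} concludes. The appendices
contain the supporting calculations.

\section{Review of Accidental Composite Dark Matter models}\label{sec:review}

The dark quarks (DCquarks) $\Psi_i$ are Dirac fermions in the fundamental of $\mathrm{SU}(\ndc)$,
lighter than the confinement scale $\ldc$. Their
$(\mathrm{SU}(3)_c,\mathrm{SU}(2)_L)_Y$ representations are chosen among
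\begin{gather*}
N=(1,1)_0,\quad V=(1,3)_0,\quad L=(1,2)_{-1/2},\quad E=(1,1)_1,\\
Q=(3,2)_{1/6},\quad \tilde D=(3,1)_{-1/3},\quad \tilde U=(3,1)_{2/3},
\end{gather*}
and $\tilde L,\tilde E$, which have the opposite hypercharge to $L,E$. Whenever gauge invariance
allows it, two DCquarks are linked by Yukawa couplings to the Higgs doublet,
\begin{equation}
\mathcal L\supset-\sum_{\langle ij\rangle}\bar\Psi_i\,(h^L_{ij}P_L+h^R_{ij}P_R)\,\Psi_j\,H+\hc,
\qquad h_{ij}^2\equiv|h^L_{ij}|^2+|h^R_{ij}|^2 .
\end{equation}
The thirteen golden class models are listed in Table~\ref{tab:models}. In all of them except
$V$ and $V\oplus N$, the links connect all the DCquarks. We set $\ndc=3$ unless stated otherwise.
If $d_i$ is the dimension of the SM representation of $\Psi_i$, we define
\begin{equation}\label{eq:defs}
n_f=\sum_id_i,\qquad \bar Y=\frac1{n_f}\sum_id_iY_i,\qquad
N_H=1+2\ndc\sum_id_i(Y_i-\bar Y)^2 .
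\end{equation}

The DCquark number $D$ generates an accidental $\udb$. It protects the lightest dark baryon
(DCb), whose mass is $\mb\approx\ndc\ldc$. We write $\eta_X=n_X/s$ for net densities normalized
to entropy, so that $\edm=\eta_D/\ndc$.

\section{Making the models asymmetric with a single scalar}\label{sec:making}

\subsection{Sakharov conditions and assumptions}

The obstruction found in \cite{BCP} for one scalar is the lack of an unsuppressed CP-violating
invariant. It does not apply if the plasma is already C and CP asymmetric. We assume that:
\begin{itemize}
\item at $T\sim M_\phi$ the Universe is radiation dominated and both sectors are thermalized;
\item the charges $B/3-L_\alpha$ have already been produced, for instance by leptogenesis, and
all the other charges, including $D$, initially vanish;
\item the dark couplings are real, and the $h^{L,R}_{ij}$ are in equilibrium.
\end{itemize}
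A source of baryon asymmetry is needed in \cite{BCP} as well. What we add is the requirement that
it acts before $T\sim M_\phi$.

\subsection{How to break DCb number}\label{sec:break}

Without new scalars, every renormalizable term containing dark-colored fermions is bilinear in
them. For $\ndc\geq3$ such terms conserve the number of fermions in the fundamental
representation. At least one scalar is therefore necessary \cite{BCP}. We add exactly one, with a
Yukawa coupling and a self-interaction that cannot both conserve $D$, as in \cite{BCP,KS}. Our
two main choices are
\begin{align}
\text{sextet:}&&\phi&=(6,1,1)_0,& \mathcal L&\supset \tfrac y2\,\phi^\dagger\,\overline{\Psi^c}\Psi+\hc,
& q&=2,\quad d_\phi=6,\label{eq:sextet}\\
\text{triplet:}&&\phi&=(3,1,3)_0,& \mathcal L&\supset y\,\phi^a\,\bar\Psi\sigma^a\psi+\hc,
& q&=1,\quad d_\phi=9.\label{eq:triplet}
\end{align}
The first entry is the dark color representation, $\psi$ is a SM doublet, $q$ is the $D$ charge
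that the Yukawa assigns to $\phi$, and $d_\phi$ counts the components of $\phi$. In both cases
$\phi$ is a $3\times3$ matrix, symmetric for the sextet. With
$\rho^2=\mathrm{Tr}\,\phi^\dagger\phi$, the potential is
\begin{equation}\label{eq:pot}
V(\phi)=M_\phi^2\rho^2+(\lambda M_\phi\det\phi+\hc)+\lambda_4\rho^4 .
\end{equation}
Since $|\det\phi|\le(\rho^2/3)^{3/2}$, it is positive for $\lambda^2<27\lambda_4$, and dark color is
unbroken. A U(1) symmetry is restored if either $y$ or $\lambda$ vanishes, so small values of
either are technically natural.

\subsection{The chemical potentials}

Hypercharge neutrality forces the Higgs to have a chemical potential $\mu_H$. The Higgs Yukawas
pass it on to the DCquarks:
\begin{equation}\label{eq:mu}
\mu_i=\mu_D+2Y_i\,\mu_H,\qquad
n_\Psi=\frac{\ndc n_fT^2}{3}\left(\mu_D+2\bar Y\mu_H\right).
\end{equation}
Here $n_\Psi$ is the net DCquark density at leading order. We will always have
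$|n_\Psi|\ll|n_{B-L}|$. In this limit Appendix~\ref{app:mu} gives
\begin{equation}\label{eq:cH}
\mu_H=-c_H\,\frac{6n_{B-L}}{T^2},\qquad c_H=\frac{47}{552+164N_H}.
\end{equation}
This value of $c_H$ holds for $10^7\GeV\lesssim T\lesssim10^9\GeV$ and equal $B/3-L_\alpha$. We use
it for all numbers below. Going down to $T\sim10^5$~GeV changes it by less than $25\%$, and so
does placing the whole asymmetry in one flavor. The general expression is \eqref{eq:cHgen}.

\subsection{Generating the asymmetry}

Two reactions matter: the decay $\phi\leftrightarrow ab$ into two fermions, and
$\phi\phi\leftrightarrow\phi^\dagger g$, where $g$ is a dark gluon. Let $z=M_\phi/T$, and let $\Gamma$ be
the width of $\phi$. With Maxwell--Boltzmann statistics the reaction densities are
\begin{equation}\label{eq:gammas}
\gamma_y=\frac{d_\phi}{2\pi^2}\,\Gamma\,T^3z^2K_1(z),\qquad
\gamma_\lambda=\frac{\mathcal C\,\adc\lambda^2}{32\pi^3}\,T^4e^{-2z}\quad(z\gg1).
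\end{equation}
The second is derived in Appendix~\ref{app:rate}, with $\mathcal C=60$ for the sextet and $48$ for
the triplet. Adding the conjugate reactions and linearizing in the chemical potentials gives
\begin{align}
s\,\dot\eta_\Psi&=-2q\,\gamma_y\,\frac{\mu_a+\mu_b-\mu_\phi}{T},\label{eq:B1}\\
s\,\dot\eta_\phi&=2\gamma_y\,\frac{\mu_a+\mu_b-\mu_\phi}{T}-18\,\gamma_\lambda\,\frac{\mu_\phi}{T}.
\label{eq:B2}
\end{align}
For the sextet every decay channel has $Y_a+Y_b=0$, so $\mu_a+\mu_b=2\mu_D$. We define
$K=\Gamma/\hub(T{=}M_\phi)$. From $\dd t=z\,\dd z/\hub(M_\phi)$ and $\int_0^\infty z^3K_1\dd z=3\pi/2$ we get
\begin{equation}\label{eq:int}
\int\dd t\,\frac{\gamma_y}{T^3}=\frac{3d_\phi}{4\pi}K .
\end{equation}
For estimates we take $\hub\simeq1.8\times10^{-18}\,T^2/\mathrm{GeV}$, which corresponds to
$g_*\simeq175$. For example, $\Gamma(\phi\to NN)=y^2M_\phi/16\pi$ gives
\begin{equation}\label{eq:y}
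y^2\simeq9\times10^{-11}\,K\,\frac{M_\phi}{10^6\GeV}.
\end{equation}

The cubic reaction keeps $\mu_\phi\simeq0$ if $9\gamma_\lambda$ exceeds two quantities. One is
$z\hub\,n_\phi^{\rm eq}$, the rate at which the equilibrium density falls. The other is
$\gamma_y\simeq Kz\cdot z\hub\,n^{\rm eq}_\phi$. From \eqref{eq:gammas},
\begin{equation}\label{eq:fast}
\left.\frac{9\gamma_\lambda}{z\hub\,n_\phi^{\rm eq}}\right|_{z=10}\simeq
80\,\lambda^2\,\frac{\adc}{0.07}\,\frac{10^9\GeV}{M_\phi}
\end{equation}
for the sextet, and about half of this for the triplet. The ratio grows exponentially towards
smaller $z$, and the region $z>10$ contributes only $0.5\%$ of \eqref{eq:int}. Hence for
$\lambda\sim1$, $M_\phi\lesssim10^9$~GeV and $K$ up to a few, we can set $\mu_\phi=0$ in \eqref{eq:B1}.

The source in \eqref{eq:B1} does not need an overabundance of $\phi$. Gauge annihilations, which
deplete that overabundance and lead to the bound $M_\phi\gtrsim10^{10}$~GeV in \cite{BCP}, are
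harmless here.

\subsection{Annihilating the symmetric part}

Once the scalars are gone, $D$ is conserved and the history is that of \cite{BCP}. The DCquarks
confine, and DCbs annihilate with $\sigma_0\approx25/\mb^2$ until $T\approx\mb/25$. The symmetric part
is removed if $\mb\lesssim75$~TeV. With $\eta_b=\frac{28}{79}\ebl$ \cite{HT}, the observed abundance
requires
\begin{equation}\label{eq:target}
\left|\frac{\edm}{\ebl}\right|=\frac{1.78\GeV}{\mb}=5.9\times10^{-5}\,\frac{30\TeV}{\mb}.
\end{equation}

\section{Benchmark model}\label{sec:bench}

We take $\Psi=N\oplus L\oplus\tilde L$ and the sextet, coupled to $NN$ and $L\tilde L$. Then $n_f=5$,
$\bar Y=0$, $N_H=7$ and $c_H=47/1700$. We write $h\equiv h_{NL}$ and $\tilde h\equiv h_{N\tilde L}$.

When the reactions that violate $D$ are in equilibrium, $\mu_D=\mu_\phi=0$. We call $\edm^*$ the
asymmetry in that state. By \eqref{eq:mu} it vanishes at leading order, because $L$ and
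$\tilde L$ carry opposite asymmetries.

A symmetry lies behind this cancellation. Consider dark color conjugation combined with
\begin{equation}\label{eq:G}
G:\qquad N\to N^c,\qquad L\to i\sigma^2\tilde L^c,\qquad\tilde L\to-i\sigma^2L^c ,
\end{equation}
and leave the SM fields unchanged. This preserves all gauge interactions and all SM charges, and it
reverses $D$. It also exchanges the couplings of the links $NL$ and $N\tilde L$. Gauge
interactions alone therefore give $\edm^*=0$ to all orders. At temperatures far above the DCquark
masses, the leading contribution comes from $h\neq\tilde h$.

\subsection{Estimating the conditions}

Beyond leading order, \eqref{eq:mu} becomes $n_\Psi=\ndc s\,\edm^*+\ndc n_fT^2\mu_D/3$. With
$\mu_\phi=0$, equation~\eqref{eq:B1} is then a relaxation equation,
\begin{equation}
\dot\eta_{\rm DM}=-\frac{24\,\gamma_y}{\ndc n_fT^3}\,(\edm-\edm^*).
\end{equation}
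Using \eqref{eq:int}, its solution is
\begin{equation}\label{eq:W}
\edm=\edm^*\left(1-e^{-W}\right),\qquad W=\frac{18\,d_\phi}{\pi\ndc n_f}K\simeq2.3\,K .
\end{equation}
Equilibrium is reached to $1\%$ for $K\gtrsim2$. A primordial dark asymmetry, if there were one,
would be reduced by $e^{-W}$.

Larger couplings do not change the outcome. For constant $\edm^*$, the state $\mu_D=\mu_\phi=0$ solves
\eqref{eq:B1}--\eqref{eq:B2} for arbitrary $\gamma_y(t)$ and $\gamma_\lambda(t)$. It is thus irrelevant which
reaction stops first, or how. The decoupling temperature $T_d$ only fixes the scale at which $c_H$
and the running couplings in $\edm^*$ are evaluated.

Since we are after a small effect, \eqref{eq:mu} must hold accurately. A Higgs Yukawa equilibrates
at a rate $\Gamma_h\sim10^{-2}h^2T$ \cite{BSch}. The relative error in \eqref{eq:mu} is at most of order
$\hub/\Gamma_h\sim2\times10^{-7}h^{-2}\,(T/10^9\GeV)$. For couplings of a few tenths and
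$T\lesssim10^9$~GeV, this is far below the effect we now compute, whose relative size is $10^{-3}$.

\subsection{Computation of the asymmetry}

The net density is $n_\Psi=\partial P/\partial\mu_D$, where $P$ is the pressure. The dependence of $P$ on
fermion chemical potentials is known at two loops \cite{BL}; see equation (4.12) of \cite{BS}.
Each Weyl fermion contributes
$\frac{T^2}{12}\big(1-\frac{3}{8\pi^2}\sum g^2C\big)\mu^2$, where the sum runs over gauge groups and $C$ is
the quadratic Casimir. Each chiral Higgs Yukawa $h$ between fermions $i,j$ contributes
$-\frac{T^2}{32\pi^2}|h|^2(\mu_i^2+\mu_j^2)$ per color.

The next order in the couplings comes from the static modes of the Higgs, which add
$Tm_H^3/3\pi$ \cite{BS}. Here $m_H$ is the thermal Higgs mass. A link contributes
$\ndc h_{ij}^2(I_i+I_j)$ to $m_H^2$, where
\[
I_i=\int\frac{\dd^3p}{(2\pi)^32p}\,(f_i+\bar f_i)=\frac{T^2}{24}+\frac{\mu_i^2}{8\pi^2}.
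\]
The static gauge fields give terms that involve only gauge couplings, and these drop out by
\eqref{eq:G}. The relevant part of the pressure is therefore
\begin{equation}\label{eq:P}
P\supset\frac{\ndc T^2}{6}\sum_id_i\Big(1-\frac{3}{8\pi^2}\sum g^2C_i\Big)\mu_i^2
-\frac{\ndc T^2}{32\pi^2}\,\zeta\sum_{\langle ij\rangle}h_{ij}^2(\mu_i^2+\mu_j^2),
\end{equation}
with
\begin{equation}
\zeta=1-\frac{2m_H}{\pi T},\qquad
\frac{m_H^2}{T^2}=\frac{g_Y^2+3g_2^2}{16}+\frac{y_t^2}{4}+\frac{\lambda_H}{2}
+\frac{\ndc}{12}\sum_{\langle ij\rangle}h_{ij}^2 .
\end{equation}

We differentiate \eqref{eq:P} and set $\mu_i=2Y_i\mu_H$. The first sum cancels between $L$ and
$\tilde L$, which have equal Casimirs. Terms of order $y^2$ cancel as well, because $\mu_\phi=0$ and $\phi$
couples to pairs with $\mu_a+\mu_b=0$. What remains is
\begin{equation}\label{eq:Delta}
\frac{n_\Psi}{\ndc}=\frac{\zeta\,\Delta}{16\pi^2}\,\mu_HT^2,\qquad
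\Delta\equiv-2\sum_{\langle ij\rangle}(Y_i+Y_j)\,h_{ij}^2 .
\end{equation}
In the benchmark $\Delta=h^2-\tilde h^2$. Inserting \eqref{eq:cH},
\begin{equation}\label{eq:main}
\boxed{\;\frac{\edm}{\ebl}=-6c_H\,\frac{\zeta\,\Delta}{16\pi^2}=-1.05\times10^{-3}\,\zeta\,(h^2-\tilde h^2)\;}
\end{equation}
and the abundance \eqref{eq:target} fixes the DM mass:
\begin{equation}\label{eq:mass}
\mb\simeq\frac{1.7\TeV}{\zeta\,|h^2-\tilde h^2|}.
\end{equation}

As an example take $h=0.4$ and $\tilde h=0.25$ at $T_d\sim10^8$~GeV, where $g_2^2\simeq0.40$,
$g_Y^2\simeq0.17$, $y_t^2\simeq0.38$ and $\lambda_H\simeq0$. Then $m_H\simeq0.49\,T$, $\zeta\simeq0.69$ and
$\mb\simeq25$~TeV. With $\zeta\simeq0.7$, the range $10\div75$~TeV corresponds to
\begin{equation}\label{eq:range}
0.03\lesssim|h^2-\tilde h^2|\lesssim0.25 .
\end{equation}
The neglected terms are of relative order $\adc/\pi$, $\alpha_s/\pi$ and $m_\Psi^2/(T_d^2\Delta)$. We expect
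them to amount to a few tens of percent at most. Because of $G$, pure gauge corrections cannot
compete with \eqref{eq:main}.

Equation~\eqref{eq:mass} involves only fields of the original ACDM model, so it can in principle be
tested without producing $\phi$. In particular, by \eqref{eq:range} at least one of $h,\tilde h$ must
exceed about $0.2$. In \cite{ACDM,BCP} these couplings may be tiny.

\section{Building the other golden class models}\label{sec:building}

Table~\ref{tab:models} collects the results of this section.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
Model & $\phi$ & $\bar Y$ & $N_H$ & $|\edm/\ebl|$\\
\hline
$N\oplus L\oplus\tilde L$ & $(6,1,1)_0$ & 0 & 7 & $1.05\times10^{-3}\,\zeta|\Delta|$\\
$L\oplus\tilde L\oplus E\oplus\tilde E\oplus N$ & $(6,1,1)_0$ & 0 & 19 & $0.49\times10^{-3}\,\zeta|\Delta|$\\
\hline
$N\oplus L$ & $(6,1,1)_0$ & $-1/3$ & 2 & $0.82\,K$\\
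$N\oplus L\oplus\tilde E$ & $(6,1,1)_0$ & $-1/2$ & 4 & $0.89\,K$\\
$V\oplus L$ & $(6,1,1)_0$ & $-1/5$ & $14/5$ & $0.43\,K$\\
$V\oplus L\oplus N$ & $(6,1,1)_0$ & $-1/6$ & 3 & $0.34\,K$\\
$V\oplus L\oplus\tilde E$ & $(6,1,1)_0$ & $-1/3$ & 6 & $0.47\,K$\\
$N\oplus L\oplus\tilde L\oplus\tilde E$ & $(6,1,1)_0$ & $-1/6$ & 12 & $0.14\,K$\\
$N\oplus L\oplus\tilde E\oplus V$ & $(6,1,1)_0$ & $-2/7$ & $46/7$ & $0.38\,K$\\
\hline
$V$ & $(6,1,5)_0$ & 0 & 1 & equation \eqref{eq:Vres}\\
$V\oplus N$ & $(6,1,5)_0$ & 0 & 1 & equation \eqref{eq:Vres}\\
\hline
$Q\oplus\tilde D$ & $(3,1,3)_0$ & 0 & 4 & $0.37\,K$\\
$Q\oplus\tilde D\oplus\tilde U$ & $(3,1,3)_0$ & $1/6$ & 10 & $0.25\,K$\\
\hline
\end{tabular}
\caption{One-scalar completions of the golden class for $\ndc=3$. The last column must
equal~\eqref{eq:target}.}
\label{tab:models}
\end{table}

\subsection{Non-colored models}

\subsubsection{Hypercharges in opposite pairs}

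The model $L\oplus\tilde L\oplus E\oplus\tilde E\oplus N$ admits the transformation $G$, extended by
$E\leftrightarrow\tilde E^c$. Section~\ref{sec:bench} applies unchanged and gives
\begin{equation}
\Delta=h_{NL}^2-h_{N\tilde L}^2+3\big(h_{L\tilde E}^2-h_{\tilde LE}^2\big),\qquad
\mb\simeq\frac{3.7\TeV}{\zeta|\Delta|}.
\end{equation}

The benchmark also belongs to the golden class for $\ndc=4$. The scalar is then a symmetric
$4\times4$ matrix with the quartic interaction $\lambda\det\phi$, and the potential is positive for
$|\lambda|<8\lambda_4$. The reaction $\phi\phi\leftrightarrow\phi^\dagger\phi^\dagger$ enforces $\mu_\phi=0$.
Equation~\eqref{eq:Delta} holds for any $\ndc$, and $N_H=9$ gives $\mb\simeq2.0\TeV/(\zeta|\Delta|)$.

\subsubsection{Non-zero mean hypercharge}\label{sec:slow}

If $\bar Y\neq0$, full equilibrium would overproduce DM, so we need $K\ll1$. The chemical potentials
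then keep their values at $n_\Psi=0$, where $\mu_D=-2\bar Y\mu_H$. Write
$\mu_a+\mu_b=6c\,n_{B-L}/T^2$. Equations~\eqref{eq:B1} and~\eqref{eq:int} give
\begin{equation}\label{eq:slow}
\frac{\edm}{\ebl}=-\frac{3\,q\,d_\phi}{\pi}\,c\,K .
\end{equation}
Each of the seven non-colored models with $\bar Y\ne0$ contains $N$ or $V$, so the sextet can decay,
and $c=4\bar Yc_H$. For $\mb=30$~TeV the required $K$ lies between $6\times10^{-5}$ and
$5\times10^{-4}$. Scatterings with gauge bosons and quantum statistics correct the coefficient in
\eqref{eq:slow}, which only rescales the required $y$.

With such a small $K$, the thermal relic of $\phi$ decays late. Its yield is of order $10^{-10}$ for
$M_\phi=10^6$~GeV, so it injects no appreciable entropy. It should however decay before DCb
annihilations stop. At that time $\Gamma t\simeq\frac K2(25M_\phi/\mb)^2$, and $K\propto1/\mb$. Requiring
$\Gamma t\gtrsim20$ gives
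\begin{equation}\label{eq:low}
M_\phi\gtrsim10^6\GeV\left(\frac{\mb}{30\TeV}\right)^{3/2}.
\end{equation}

\subsubsection{No Higgs Yukawa}\label{sec:V}

In the models $V$ and $V\oplus N$, the transformation $\Psi\to\Psi^c$ is an exact symmetry of the
renormalizable ACDM Lagrangian. The scalar itself must break it. We give $\phi$ isospin $I$ and
include the quartic
\begin{equation}\label{eq:lT}
V(\phi,H)\supset\lambda_T\,(\phi^\dagger T^a\phi)(H^\dagger t^aH),
\end{equation}
which is odd under $\phi\to\phi^\dagger$. Its sum with $\lambda'\phi^\dagger\phi\,H^\dagger H$ is non-negative for
$\lambda'\ge I|\lambda_T|/2$. Two representations with $I\neq0$ allow both $\phi^\dagger VV$ and $\phi^3$. They are
$(6,1,5)_0$, which is also used in \cite{BCP}, and $(\bar3,1,3)_0$. The coupling $\phi^\dagger VN$ is
forbidden for the first and is set to zero for the second, so $N$ is a spectator.

In a plasma with $\mu_H\ne0$, the interference of \eqref{eq:lT} with $W$ exchange shifts the
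energies of $\phi$ and $\phi^\dagger$ by $\pm\delta E$. At leading order in $1/z$, Appendix~\ref{app:dE} gives
\begin{equation}\label{eq:dE}
\delta E=-\frac{\lambda_T\,\alpha_2\,I(I+1)\,J}{4\pi^2}\,\frac{\mu_H}{z},\qquad J\simeq1.7 .
\end{equation}
At $\mu_D=0$ the net scalar density is $-2n_\phi^{\rm eq}\delta E/T$, where
$n^{\rm eq}_\phi=d_\phi T^3z^2K_2(z)/2\pi^2$. Each scalar carries $2/3$ of a DCb, so
\begin{equation}
\left|\frac{\edm^*(z)}{\ebl}\right|=\frac{c_H\,\alpha_2J}{\pi^4}\,|\lambda_T|\,d_\phi I(I+1)\,zK_2(z).
\end{equation}

This falls as $e^{-z}$, so $D$ violation must stop early. We take the decay to be fast, say
$K\sim100$, and the cubic to be slow. Then $\mu_\phi=2\mu_D$. The combination of
\eqref{eq:B1} and \eqref{eq:B2} for $\eta_D=\eta_\Psi+2\eta_\phi$ gives
\begin{equation}
\dot\eta_{\rm DM}=-\frac{72\,\gamma_\lambda}{\chi T}(\edm-\edm^*),\qquad
\chi=\frac{\partial n_D}{\partial\mu_D}\simeq3T^2 .
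\end{equation}
We have dropped the scalar contribution to $\chi$, which is below $30\%$ at freeze-out.

By \eqref{eq:gammas}, the integral of the relaxation rate from $z$ to infinity has the form
$w=e^{-2(z-z_f)}$. This defines $z_f$, which grows as $\ln\lambda$. The final asymmetry is
$\int_0^\infty\edm^*e^{-w}\dd w$. Near $z_f$ we have $\edm^*\propto w^{1/2}$, so the integral is
$\frac{\sqrt\pi}{2}\edm^*(z_f)$. With $c_H=47/716$ and $\alpha_2\simeq1/30$,
\begin{equation}\label{eq:Vres}
\left|\frac{\edm}{\ebl}\right|\simeq3.4\times10^{-5}\,|\lambda_T|\,d_\phi I(I+1)\,z_fK_2(z_f).
\end{equation}
For $\mb=50$~TeV, the $(6,1,5)_0$ satisfies \eqref{eq:target} with $\lambda_T=0.5$ and $z_f\simeq5.9$. This
corresponds to $\lambda\sim10^{-3}(M_\phi/10^6\GeV)^{1/2}$. The $(\bar3,1,3)_0$ does so with $\lambda_T=1$ and
$z_f\simeq4.2$. The $1/z$ corrections may be sizable at these values, but a factor of two in
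\eqref{eq:Vres} is absorbed by a shift of $0.7$ in $z_f$.

Each choice has a cost. The quintuplet brings the Landau pole of $\mathrm{SU}(2)_L$ down to about
$10^3M_\phi$. The $(\bar3,1,3)_0$ avoids this, but DM stability then requires the operator
$\phi V\ell H$ to be absent.

\subsection{Colored models}\label{sec:colored}

The term $\phi^3H^*$ used in \cite{BCP} vanishes for one flavor, because the symmetric product of
three doublets contains no doublet. We use instead the triplet \eqref{eq:triplet}, with $\Psi=Q$ and
$\psi$ the third-generation quark doublet $q_3$. In both colored models, gauge invariance allows no
Yukawa coupling of $\phi$ other than those to $\bar Qq$.

Now $\mu_a+\mu_b=\mu_Q-\mu_{q_3}$. Equation~\eqref{eq:slow} applies, and Appendix~\ref{app:mu} gives
\begin{equation}\label{eq:cq}
c=-\frac1{15}+c_H\left(\frac{A}{30}+2\bar Y-\frac13\right),\qquad A=12+4N_H .
\end{equation}

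The Lagrangian conserves baryon number if the DCquarks are assigned $B=1/3$. The DCb therefore
cannot oscillate. It decays through a dimension-nine operator with coefficient $\lambda y^3/M_\phi^5$.
Using $\Gamma=3y^2M_\phi/8\pi$ and $K\sim2\times10^{-4}$, we have $y^2\sim3\times10^{-15}$ at
$M_\phi=10^6$~GeV. Dimensional analysis, as in \cite{BCP}, then gives
\begin{equation}\label{eq:life}
\Gamma_{\rm DCb}\sim\frac{\lambda^2y^6}{8\pi}\frac{\mb^{11}}{M_\phi^{10}}
\lesssim10^{-55}\GeV\;\lambda^2\left(\frac{\mb}{30\TeV}\right)^{8}\left(\frac{10^6\GeV}{M_\phi}\right)^7 .
\end{equation}
For the reference values this is well below the indirect detection limit of $10^{-53}$~GeV adopted
in \cite{BCP}.

\subsection{Higher dimensional operators}

In the non-colored models of Table~\ref{tab:models}, the DCb is stabilized by $\Psi\to-\Psi$. An
operator of dimension five or less that breaks this symmetry contains one DCquark and at most two
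scalars. Neither a sextet nor a product of two (anti)sextets contains a dark color (anti)triplet,
so no such operator exists \cite{BCP}. The argument does not depend on $M_\phi$, and it survives the
addition of right-handed neutrinos.

In the colored models every DCquark is a color triplet and $\phi$ is colorless. Color invariance
then forces all operators up to dimension five to conserve $B$.

\subsection{DCb--$\overline{\rm DCb}$ oscillations}\label{sec:osc}

A scalar coupled to two DCquarks induces a Majorana mass for the DCb. We use the estimate of
\cite{BCP}, which sets the hadronic matrix element to one:
\begin{equation}\label{eq:dm}
\Delta m\approx\lambda\,y^{\ndc}\,\mb\left(\mb/M_\phi\right)^{3\ndc-4}.
\end{equation}
Oscillations cannot start before $\hub(T_{\rm osc})=\Delta m$. They leave the abundance unchanged as long
as annihilations do not resume. This is the criterion applied in \cite{BCP}, where the DM also
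oscillates before today at $M_\phi\sim10^{10}$~GeV.

For the observed DM density, $n_{\rm DM}\sigma_0/\hub\simeq T/T_r$ with $T_r\simeq74\GeV\,(\mb/30\TeV)^3$. The
fraction of DM that annihilates is therefore at most of order $T_{\rm osc}/T_r$. For $\ndc=3$ the DCb
mass cancels in this ratio, and \eqref{eq:y} gives
\begin{equation}\label{eq:frac}
\frac{T_{\rm osc}}{T_r}\simeq0.01\,\lambda^{1/2}K^{3/4}\left(\frac{10^6\GeV}{M_\phi}\right)^{7/4}
\simeq0.01\,\lambda^{1/2}y^{3/2}\left(\frac{10^9\GeV}{M_\phi}\right)^{5/2}.
\end{equation}
At $M_\phi=10^6$~GeV this is about $2\%$ for the benchmark with $K=3$, about $1\%$ for
Section~\ref{sec:V}, and negligible for Section~\ref{sec:slow}. Together with \eqref{eq:low} and
\eqref{eq:life}, this shows that every model of Table~\ref{tab:models} gives the observed abundance at
$M_\phi\sim10^6$~GeV. The second form of \eqref{eq:frac} shows that at $M_\phi\sim10^9$~GeV the benchmark
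works with $y\sim\lambda\sim1$.

DM that has oscillated annihilates today, and the indirect searches discussed in \cite{BCP} apply
to it. The DM stays asymmetric if $\Delta m$ is below the present Hubble rate, $1.4\times10^{-42}$~GeV.
For the $\ndc=4$ benchmark with $\mb=30$~TeV and $\lambda\sim1$, equation~\eqref{eq:dm} shows that this
happens for $M_\phi\gtrsim3\times10^8$~GeV if $K=3$, and for $M_\phi\gtrsim2\times10^{10}$~GeV if $y\sim1$.

\section{Other models}\label{sec:other}

The nine non-colored models that contain $L$ also have a completion without oscillations. It uses
the triplet \eqref{eq:triplet} with $\Psi=L$ and $\psi=\ell_\tau$. Equation~\eqref{eq:slow} holds with
\begin{equation}\label{eq:cl}
c=\frac1{45}+c_H\left(\frac{2A}{45}+2\bar Y+\frac43\right),
\end{equation}
which gives $|\edm/\ebl|$ between $0.7K$ and $1.0K$ for the nine models. The DCb carries three units
of lepton number, and its width obeys \eqref{eq:life}. With the two colored models, this makes eleven
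models in which the DM is asymmetric today for $M_\phi\sim10^6$~GeV.

Stability is less robust than with the sextet. The extended lepton number is accidental at the
renormalizable level only in $N\oplus L$ and $N\oplus L\oplus\tilde E$. In the other seven models it has to be
imposed on the couplings of $\phi$. If it is broken at the Planck scale by $\phi NLH/M_{\rm P}$, the DCb
acquires a width of order $y^2\mb^7/(8\pi M_\phi^4M_{\rm P}^2)$. For $\mb=30$~TeV one then needs
$M_\phi\gtrsim10^8$~GeV.

\section{Conclusions}\label{sec:concl}

If $B-L$ is generated first, every golden class ACDM model can be made asymmetric with one scalar,
which is the minimum possible. No CP violation is needed in the dark sector. The scalar mass can be
lowered from $10^{10}$ to $10^6$~GeV, and the dark asymmetry is proportional to the visible one.

In the two models with Higgs Yukawas whose hypercharges come in opposite pairs, the ratio of the
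asymmetries is the equilibrium loop factor \eqref{eq:main}. It has the size required by a DCb of tens
of TeV, and it relates the DM mass to the Higgs couplings of the DCquarks.

These results have limits. In the other eleven models the ratio depends on a small, technically
natural coupling. The value of $\ldc$ is not explained in any of them. The DCb width and the
oscillation rate are dimensional estimates, as in \cite{BCP}. We have not treated $\ndc>4$ or the
silver class. The silver class deserves a new look, since the argument against it in \cite{BCP}
assumes weak washout and out-of-equilibrium decays, and our benchmark needs neither.

\appendix

\section{Chemical potentials}\label{app:mu}

\paragraph{Dark quarks.} The two chiral Yukawas of a link impose
\[
\mu_{iL}-\mu_{jR}=\mu_{iR}-\mu_{jL}=2(Y_i-Y_j)\mu_H .
\]
The vector parts of the chemical potentials thus obey \eqref{eq:mu}. The axial parts equal $\mu_A$ for
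weak doublets and $-\mu_A$ for the other DCquarks. Dark sphalerons set the sum of the axial parts,
weighted by $d_i$, to zero. Hence $\mu_A=0$, unless the doublets make up exactly half of $n_f$.

That happens only in $N\oplus L\oplus\tilde E$ and $Q\oplus\tilde D\oplus\tilde U$. There $\mu_A$ is erased by the
DCquark masses, at a rate of order $\adc m_\Psi^2/T$. For TeV masses this is fast when
$T\lesssim10^7$~GeV, which we assume for these two models. In Section~\ref{sec:V}, the fast decays
$\phi\leftrightarrow VV$ into both chiralities remove the axial potential of $V$.

Without axial potentials, the DCquarks drop out of the SM sphaleron conditions. At $n_\Psi=0$ we have
$\mu_i=2(Y_i-\bar Y)\mu_H$. Define $\hat n=6n/T^2$ for any density. The Higgs and the DCquarks together
carry a hypercharge
\[
\hat n_Y=2\mu_H+2\ndc\sum_id_iY_i\mu_i=2N_H\mu_H ,
\]
with $N_H$ as in \eqref{eq:defs}. They act as $N_H$ Higgs doublets.

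\paragraph{SM fermions.} Let $\Sigma_f$ be the sum over generations of the chemical potentials of
$f=q,u,d,\ell,e$. Suppose that the Yukawa couplings of $k_q=4$ or $6$ quarks and of $k_e$ charged leptons
are in equilibrium. Strong sphalerons, weak sphalerons and quark Yukawas give, respectively,
\[
\Sigma_u+\Sigma_d=2\Sigma_q,\qquad\Sigma_\ell=-3\Sigma_q,\qquad\Sigma_u-\Sigma_d=k_q\mu_H .
\]
For $k_q=4$ the last relation uses the vanishing of the conserved first-generation number
$u_R-d_R$. It follows that $\hat n_B=4\Sigma_q$. With $A=3k_q+4N_H$, the $B-L$ density and hypercharge
neutrality read
\[
\hat n_{B-L}=10\Sigma_q-\Sigma_e,\qquad 5\Sigma_q-\Sigma_e+\tfrac12A\mu_H=0 .
\]
Therefore
\begin{equation}\label{eq:Sig}
\Sigma_q=\tfrac15\hat n_{B-L}+\tfrac1{10}A\mu_H,\qquad\Sigma_e=\hat n_{B-L}+A\mu_H .
\end{equation}

A lepton flavor out of equilibrium has $\mu_{e_\alpha}=0$. One in equilibrium has
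$\mu_{e_\alpha}=\mu_{\ell_\alpha}-\mu_H$, and its $B/3-L_\alpha$ density is
\begin{equation}\label{eq:flav}
\hat n_\alpha=\tfrac43\Sigma_q-3\mu_{e_\alpha}-2\mu_H .
\end{equation}
Let $r$ be the fraction of $B-L$ stored in the $k_e$ equilibrated flavors. Summing \eqref{eq:flav} over
them and using \eqref{eq:Sig},
\begin{equation}\label{eq:cHgen}
c_H=\frac{45-4k_e+15\,r}{(45-2k_e)A+30k_e}.
\end{equation}
The values $k_q=4$, $k_e=2$, $r=2/3$ give \eqref{eq:cH}. As a check, $N_H=1$, $k_q=6$, $k_e=3$, $r=1$ give
$c_H=4/79$ and $n_B=\frac{28}{79}n_{B-L}$, in agreement with \cite{HT}.

The third generation holds a third of the baryon number, so $\mu_{q_3}=\Sigma_q/3$. Together with
$\mu_Q=(\frac13-2\bar Y)\mu_H$, this gives \eqref{eq:cq}. For equal flavor charges, \eqref{eq:flav} gives
$\mu_{\ell_\tau}=-\frac1{45}\hat n_{B-L}+(\frac13+\frac{2A}{45})\mu_H$. Together with
$\mu_L=-(1+2\bar Y)\mu_H$, this gives \eqref{eq:cl}.

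\section{The rate of $\phi\phi\to\phi^\dagger g$}\label{app:rate}

Write $\det\phi=\frac16d_{ABC}\phi_A\phi_B\phi_C$ in canonically normalized components, and let
$|d|^2=\sum|d_{ABC}|^2$. For the triplet the determinant has six monomials with coefficients $\pm1$, so
$|d|^2=36$. For the sextet, with diagonal entries $a_i$ and off-diagonal entries $b_i/\sqrt2$,
\[
\det\phi=a_1a_2a_3+\frac{b_1b_2b_3}{\sqrt2}-\frac12\sum_ia_ib_i^2 ,
\]
so $|d|^2=6+3+9=18$.

The gluon has momentum $k$ and attaches to the three external legs. In the center of mass frame,
with transverse polarizations, the outgoing scalar does not contribute. Up to a phase,
\[
\mathcal M=g_{\rm DC}\,\lambda M_\phi\left(T_1\frac{p_1\cdot\epsilon}{p_1\cdot k}
+T_2\frac{p_2\cdot\epsilon}{p_2\cdot k}\right)d .
\]
Invariance of $d$ implies $T_1^2=T_2^2=C_\phi$ and $T_1\cdot T_2=-C_\phi/2$. The Casimir is $C_\phi=10/3$ for
the sextet and $4/3$ for the triplet. Let $\beta$ be the initial velocity, and $\omega,\theta$ the gluon
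energy and angle. Then
\[
\sum|\mathcal M|^2=g_{\rm DC}^2\lambda^2\,\mathcal C\,\frac{M_\phi^2}{\omega^2}\,
\frac{\beta^2\sin^2\theta\,(3+\beta^2\cos^2\theta)}{(1-\beta^2\cos^2\theta)^2},\qquad\mathcal C=C_\phi|d|^2 .
\]
For $\beta\ll1$ we have $\omega=3M_\phi/4$, and the two-body phase space is $3/32\pi$. Summed over all
components, $\sigma v=\mathcal C\adc\lambda^2\beta^2/3M_\phi^2$. The reaction density is
$\gamma_\lambda=\frac12n_1^2\langle\sigma v\rangle$, with $n_1=(M_\phi T/2\pi)^{3/2}e^{-z}$ and
$\langle\beta^2\rangle=3/2z$. This gives \eqref{eq:gammas}. Emission of $W$ bosons, when it is possible,
only increases the rate.

\section{The energy splitting}\label{app:dE}

For $z\gg1$ the scalar is a static source of isospin. In a channel where $T^at^a$ has eigenvalue
$\kappa$, a Higgs quantum feels the screened potential $U=\kappa\,\alpha_2e^{-m_Dr}/r$. To first order its
Klein--Gordon equation is $(\nabla^2+p^2)\psi=2\varepsilon U\psi$, with $\varepsilon^2=p^2+m_H^2$. The Born
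approximation gives
\[
\psi(0)=1-2\varepsilon\kappa\alpha_2\int_0^\infty\dd r\,e^{(ip-m_D)r}\,\frac{\sin pr}{pr},\qquad
|\psi(0)|^2=1-2\kappa\alpha_2\frac{\varepsilon}{p}\arctan\frac{2p}{m_D}.
\]
For a Higgs antiparticle, the sign of $U$ is reversed relative to that of the contact interaction
\eqref{eq:lT}.

Each quantum shifts the energy of the scalar by $\lambda_T\kappa|\psi(0)|^2/(4M_\phi\varepsilon)$ per unit density. We
sum over the Higgs isospin and average over that of the scalar. This sends $\kappa\to0$ and
$\kappa^2\to I(I+1)/2$, leaving
\[
\delta E=-\frac{\lambda_T\alpha_2I(I+1)}{4M_\phi}\int\frac{\dd^3p}{(2\pi)^3}\,\frac{f_H-\bar f_H}{p}\,
\arctan\frac{2p}{m_D}.
\]
For $\phi^\dagger$ the relative sign flips once more, so the shift is $-\delta E$. Inserting
$f_H-\bar f_H=\mu_H/[2T\sinh^2(\varepsilon/2T)]$ gives \eqref{eq:dE}, with
\[
J=\frac1{T^2}\int_0^\infty\frac{p\,\dd p}{4\sinh^2(\varepsilon/2T)}\,\arctan\frac{2p}{m_D}.
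\]
In these models $m_H\simeq0.45\,T$ and $m_D^2=(\frac{11}{6}+2)g_2^2T^2\simeq(1.3\,T)^2$, for which Simpson's
rule gives $J\simeq1.7$.

\end{document}
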